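\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbf R}}
\newcommand{\na}{\nabla}
\newcommand{\pp}{\partial}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Two one-sided pressure criteria]{Two one-sided pressure criteria for the 3D MHD and Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two scaling invariant regularity criteria are proved for the 3D incompressible MHD equations with arbitrary positive viscosity and magnetic diffusivity. Each restricts one sign of one scalar. For the Navier--Stokes equations they say that a solution stays smooth if the negative part of the pressure lies in $L^\beta_tL^\alpha_x$ with $\frac3\alpha+\frac2\beta=2$ and $\frac32<\alpha\le3$, or if the positive part of the head pressure lies in such a space with $\frac32<\alpha\le\infty$. For $\alpha>3$ the first criterion holds up to a logarithm. No further hypothesis is placed on the velocity.
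\end{abstract}

\maketitle

\section{Introduction}

We study how the pressure must behave at a singularity of the 3D incompressible magnetohydrodynamic (MHD) system
\begin{equation}\label{MHD}
\begin{cases}
u_t+u\cdot\na u=\nu\Delta u-\na p+b\cdot\na b,\\
b_t+u\cdot\na b=\eta\Delta b+b\cdot\na u,\\
\na\cdot u=\na\cdot b=0,
\end{cases}
\qquad x\in\R^3,\ t>0.
\end{equation}
Here $u$ and $b$ denote the velocity and the magnetic field, and the diffusion coefficients $\nu,\eta>0$ need not be equal. The total pressure $p$, the sum of the gas pressure and the magnetic pressure $\frac12|b|^2$, is normalized by
\[
p=(-\Delta)^{-1}\pp_i\pp_j(u_iu_j-b_ib_j).
\]
When $b\equiv0$ we obtain the Navier--Stokes equations. Divergence free data in $H^1$ generate a unique local strong solution. It belongs to $C^1_tH^k_x$ for every $k$ at positive times, and it can be continued as long as its $H^1$-norm is bounded (see \cite{ST}).

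Much effort has gone into finding how little information suffices for this bound. He and Xin \cite{HX} needed only the velocity. Cao and Wu \cite{CW}, working with $\nu=\eta$, needed only one derivative of the velocity or of the pressure. Their pressure condition is $p_z\in L^\beta_tL^\alpha_x$ with $\frac3\alpha+\frac2\beta\le\frac74$.

Criteria on the pressure itself have followed two lines. The first allows the pressure to be unbounded in time, but restricts both of its signs. Berselli and Galdi \cite{BG} proved regularity for the Navier--Stokes equations when $p\in L^\beta_tL^\alpha_x$ with
\begin{equation}\label{crit}
\frac3\alpha+\frac2\beta=2,\qquad \alpha>\frac32,
\end{equation}
which is the scaling invariant relation; see also \cite{Co}. Zhou \cite{Zh} gave a version for \eqref{MHD} with an additional condition on $b$.

The second line restricts one sign, but uniformly in time. Seregin and \v Sver\'ak \cite{SS} proved that a Navier--Stokes solution is smooth if $p$ is bounded below or if the head pressure $p+\frac12|u|^2$ is bounded above. They also allow a variable bound whose local Newtonian potential is bounded and left continuous in time. Neustupa and Yang \cite{NY} obtained results of this kind for \eqref{MHD}, in a class slightly smaller than $L^\infty_tL^{3/2}_x$.

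It is natural to ask whether one sign suffices in the classes \eqref{crit}. Ne\v cas and Neustupa \cite{NN} and Neustupa \cite{Ne} proved local criteria involving such one-sided conditions. To our knowledge, the available results of this type carry a supplementary hypothesis on the full velocity, such as a Serrin condition outside a space-time paraboloid.

We prove two criteria that need no such hypothesis. Let $f_\pm=\max(\pm f,0)$ and
\begin{equation}\label{PH}
P=p-|b|^2,\qquad
H=\begin{cases}p+\frac12|u|^2&\text{if } b\equiv0,\\[2pt] p+\frac23|u|^2&\text{otherwise.}\end{cases}
\end{equation}
Thus $P$ is the gas pressure minus the magnetic pressure. With $(\alpha,\beta)$ as in \eqref{crit}, a strong solution on $[0,T)$ continues past $T$ if
\begin{equation}\label{c1}
\int_0^T\|P_-(t)\|_\alpha^\beta\,dt<\infty\quad\text{with}\quad\frac32<\alpha\le3,
\end{equation}
or if
\begin{equation}\label{c2}
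\int_0^T\|H_+(t)\|_\alpha^\beta\,dt<\infty\quad\text{with}\quad\frac32<\alpha\le\infty.
\end{equation}
For $3<\alpha\le\infty$ we obtain the first criterion only with a logarithmic factor in the integral, and we do not know whether this factor can be removed. The exponent $\alpha=\frac32$ is not treated. When $b\not\equiv0$ the quantities \eqref{PH} differ from those of \cite{NY}, so our theorems do not contain the results of that paper.

For the Navier--Stokes equations, \cite{SS} shows that $p_-$ and $(p+\frac12|u|^2)_+$ are unbounded near a first singular time $T$. Our results give rates:
\[
\int_0^T\big\|\big(p+\tfrac12|u|^2\big)_+\big\|_\infty\,dt=\infty,\qquad
\limsup_{t\to T}\,(T-t)\,|\log(T-t)|^{\sigma}\,\|p_-(t)\|_\infty=\infty
\]
for every $\sigma>2$. Along a sequence of times, the minimum of the pressure must therefore fall at the self-similar rate, up to a logarithm.

The proofs start from a radial identity for the pressure, of the kind used by Frehse and R\r{u}\v zi\v cka \cite{FR} and in \cite{SS,NY}. It compares the scaled energies of different balls at one time. This alone gives no uniform bound, since the norms in \eqref{c1} and \eqref{c2} may be unbounded as $t\to T$. We therefore follow the scaled energy along a paraboloid $R(t)^2=r^2+2\kappa^2(t_1-t)$. Paraboloids also appear in \cite{NN}, but here the aperture $\kappa$ is tied to the unknown bound $M$ for the scaled energy. It must be large enough to control the energy flux, and small enough for the contribution of the hypothesis to be linear in $M$.

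For \eqref{c2} the choice $\kappa\sim M^{1/2}$ works. For \eqref{c1} the identity does not see the flux carried by thin radial jets. We absorb that flux by adding a truncated cubic term to the energy, and take $\kappa\sim M^{2/3}$. Sections 2 and 3 contain the two criteria. Section 4 deduces criteria on one sign of one derivative, in the spirit of \cite{CW}.

We now fix the notation. Write $U=(u,b)$ and $\nu_0=\min(\nu,\eta)$, and let $\|\cdot\|_\alpha$ be the norm of $L^\alpha(\R^3)$. The positive constants $c$ and $C$ depend only on $\nu$, $\eta$ and the exponents. For $R>0$ put
\[
\rho=(R^2+|x|^2)^{1/2},\qquad W=\frac{R^2}{\rho^3},\qquad \psi=\frac{R^4}{\rho^5},\qquad Z=\frac{R^3}{(R+|x|)^4}.
\]
For any of these weights $\chi$, let $\wt\chi=-x\cdot\na\chi\ge0$. Direct computation gives
\begin{equation}\label{w1}
\begin{gathered}
\wt W=3(W-\psi),\qquad R\,\pp_RW=\wt W-W,\qquad R\,\pp_RZ=\wt Z-Z,\\
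R^2\Delta W=-4W+2(\wt W-W)+3(\wt\psi-\psi),
\end{gathered}
\end{equation}
and
\begin{equation}\label{w2}
\begin{gathered}
\psi\le W,\qquad Z\le W,\qquad \wt\psi\le\min(2\wt W,5\psi),\qquad R^2|\Delta W|\le9\psi,\\
R|\na W|=3R^{-1}|x|\psi=(3\wt W\psi)^{1/2}\le5\wt Z,\qquad
R|\na W|+R|\na Z|\le7(W\psi)^{1/2}.
\end{gathered}
\end{equation}
The scaled energy and its dissipation are
\[
E(x_0,R,t)=\int W(x-x_0)|U|^2\,dx,\qquad D(x_0,R,t)=\int W(x-x_0)|\na U|^2\,dx,
\]
and we set
\[
N(t)=\sup_{x_0\in\R^3,\ R>0}E(x_0,R,t).
\]
Since $\|W\|_3$ does not depend on $R$ and $U\in C([0,T);L^3)$, the function $N$ is finite and continuous on $[0,T)$. All estimates are translation invariant, so we carry them out with $x_0=0$. For a vector field $v$ we write $v^\parallel=v\cdot x/|x|$ and $v^\perp=v-v^\parallel x/|x|$.

Three inequalities, valid at each $t\in(0,T)$, will be needed. The first two are
\begin{equation}\label{L4}
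\int W|U|^4+\int W|p|\,|U|^2+\int\psi\,p^2\le CN\,(D+R^{-2}E)
\end{equation}
and
\begin{equation}\label{gradp}
\int Z|\na p|\le C\,\frac\kappa R\int\psi|p|+C\,\frac R\kappa\,D\qquad\text{for all }\kappa\ge1.
\end{equation}
The third says that, if $E(x_0,R,t)\le\epsilon$ for all $x_0$ and all $R\le r_0$, then
\begin{equation}\label{L3}
\|\na U\|_3^3\le C\epsilon^{1/2}\big(\|\Delta U\|_2^2+r_0^{-2}\|\na U\|_2^2\big).
\end{equation}
They are proved in Appendix A.

\section{Criterion in terms of $P_-$}

The result of this section is the following.

\begin{theorem}\label{thmP}
Let $(u,b)$ be a strong solution of \eqref{MHD} on $[0,T)$, $T<\infty$, with divergence free data in $H^1$. Let $\frac3\alpha+\frac2\beta=2$, and suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $\frac32<\alpha\le3$ and $\int_0^T\|P_-\|_\alpha^\beta\,dt<\infty$;
\item[(ii)] $3<\alpha\le\infty$ and $\int_0^T\|P_-\|_\alpha^\beta\log^\gamma(e+\|P_-\|_\alpha)\,dt<\infty$ for some $\gamma>\beta$.
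\end{enumerate}
Then $(u,b)$ continues as a strong solution beyond $T$.
\end{theorem}

The proof has three parts. We first compare different radii at a fixed time, then let the radius shrink with time, and finally bound $N$ and the $H^1$-norm. Throughout this section,
\[
A=\int\Big(\wt W\big(|u^\perp|^2+|b^\parallel|^2\big)+W|b|^2+3\psi|P|\Big),\qquad S=\int\psi P_-.
\]

\subsection{Bounds at a fixed time}
The next proposition shows that $E$ increases with $R$, up to the error $S$. It also shows that $A$ can be small compared with $E$ only if the dissipation is large.

\begin{proposition}\label{fixed}
For $R>0$ and $0<t<T$,
\begin{equation}\label{mono}
R\,\pp_RE=A-6S
\end{equation}
and
\begin{equation}\label{unc}
E\le CA+CR\,(AD)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\chi$ be $W$ or $\psi$. Then $x\chi=\na\Phi$, with $\Phi=-R^2\rho^{-1}$ or $\Phi=-\frac13R^4\rho^{-3}$. We test
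\[
\pp_i\pp_j(u_iu_j-b_ib_j+p\,\delta_{ij})=0
\]
with $\Phi$. This is justified by a cutoff, since the tensor is in $L^2$ and the Hessians of the truncations of $\Phi$ converge in $L^2$. The result is
\begin{equation}\label{virial}
\int\Big(\chi\big(|u|^2-|b|^2\big)-\wt\chi\big(|u^\parallel|^2-|b^\parallel|^2\big)+(3\chi-\wt\chi)\,p\Big)=0.
\end{equation}
By \eqref{w1}, $R\,\pp_RE=\int(\wt W-W)|U|^2$. Add \eqref{virial} with $\chi=W$ and substitute $p=P+|b|^2$. This gives
\[
R\,\pp_RE=\int\Big(\wt W\big(|u^\perp|^2+|b^\parallel|^2\big)+W|b|^2+3\psi P\Big),
\]
which is \eqref{mono}. Since $\wt W-W=2W-3\psi$, it follows that
\begin{equation}\label{loc}
2E\le3\int\psi|U|^2+A\le3\int\psi|u|^2+4A.
\end{equation}

We estimate the two parts of $u$ separately. Put $J=\int|x|\psi\,|u^\perp|\,|\na u|$. By \eqref{w2}, $J\le R(AD)^{1/2}$. Integration by parts in the radial variable gives
\[
3\int\psi|u^\perp|^2=\int\wt\psi\,|u^\perp|^2-2\int\psi\,u^\perp\cdot(x\cdot\na u)\le2A+2J.
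\]
For the radial part let $f=x\cdot u$. Since $u$ is divergence free, $\int u\cdot\na(\psi f)=0$. We have
\[
f\,u\cdot\na\psi=-\wt\psi\,|u^\parallel|^2,\qquad
u\cdot\na f=\frac{x\cdot\na(f^2)}{2|x|^2}+|u^\perp|^2+x\cdot(u^\perp\cdot\na u),
\]
and
\[
\int\psi\,\frac{x\cdot\na(f^2)}{2|x|^2}=-\frac12\int(\psi-\wt\psi)|u^\parallel|^2.
\]
Hence
\[
\frac12\int(\psi+\wt\psi)|u^\parallel|^2\le\int\psi|u^\perp|^2+J.
\]
Thus $\int\psi|u|^2\le C(A+J)$, and \eqref{unc} follows from \eqref{loc}.
\end{proof}

\subsection{Bounds along shrinking radii}
Let $R=R(t)$ be positive and decreasing, and put $\lambda=-R'/R$. The local energy identity for \eqref{MHD} shows that $E=E(x_0,R(t),t)$ satisfies
\begin{equation}\label{energy}
\begin{split}
E'+\lambda R\,\pp_RE+2\nu_0D\le{}&\int\big(\nu|u|^2+\eta|b|^2\big)\Delta W\\
&+\int\big((|U|^2+2p)u-2(u\cdot b)b\big)\cdot\na W.
\end{split}
\end{equation}
Our main choice of radius is
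\begin{equation}\label{radius}
R(t)^2=r^2+2\kappa^2(t_1-t),\qquad\text{for which}\qquad\lambda=\kappa^2R^{-2}.
\end{equation}

\begin{proposition}\label{shrink}
There are $K\ge1$ and $c_0>0$, depending only on $\nu$ and $\eta$, with the following property. Let $M\ge1$, suppose that $N\le M$ on $[t_0,t_1]\subset(0,T)$, and set
\[
\kappa=KM^{2/3},\qquad\delta=c_0\kappa^{-1}.
\]
Then, for all $x_0\in\R^3$ and $r>0$, with $R$ given by \eqref{radius},
\begin{equation}\label{key}
E(x_0,r,t_1)\le2\Big(\frac r{R(t_0)}\Big)^{\delta}N(t_0)
+12\int_{t_0}^{t_1}\Big(\frac r{R(t)}\Big)^{\delta}\lambda(t)\,S(x_0,R(t),t)\,dt.
\end{equation}
\end{proposition}

\begin{proof}
The constants $C$ below are independent of $K$ and $M$. Put $\Lambda=\lambda A+D$. Since $\kappa\ge1$, \eqref{unc} yields
\begin{equation}\label{loss}
\kappa R^{-2}E\le C\kappa^{-1}\lambda A+C(\lambda AD)^{1/2}\le C\Lambda.
\end{equation}
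Then \eqref{L4} gives
\begin{equation}\label{L4b}
\int W|U|^4+\int W|p|\,|U|^2\le CM\Lambda.
\end{equation}
Note also that $\int\psi(|p|+|b|^2)\le CA$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{pflux}
\frac1R\int(W\psi)^{1/2}\big(|p|+|b|^2\big)|u|\le\frac CR\,(AM\Lambda)^{1/2}
\le\frac{CM^{1/2}}\kappa\,\Lambda\le\frac CK\,\Lambda.
\end{equation}
This controls every flux term in \eqref{energy} except the one that is cubic in $u$.

To treat that term, define
\[
V=\frac{KM}R,\qquad\mu=K^{-1/2}M^{-1/3},\qquad G=\frac{|u|^3}{V+|u|}.
\]
The parameters satisfy
\begin{equation}\label{param}
\mu\le K^{-1/2},\qquad\frac VR=K^{-1/2}\mu\lambda,\qquad
\frac{\mu\lambda M}{V^2}=\frac{\mu VR}{\kappa}=K^{-1/2}.
\end{equation}
From
\[
G=|u|^2-V|u|+V^2-\frac{V^3}{V+|u|}
\]
we see that $G$ is a convex $C^2$ function of $u\in\R^3$, and that
\begin{equation}\label{G1}
0\le G\le|u|^2,\qquad|\na_uG|\le2|u|,\qquad|\na_uG-2u|\le V.
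\end{equation}
Moreover,
\begin{equation}\label{G2}
|u|^3=VG+|u|G,\qquad|u|G\le\frac{|u|^4}V,\qquad G+V\pp_VG=\frac{|u|^4}{(V+|u|)^2}.
\end{equation}
By \eqref{w2}, \eqref{G2}, \eqref{param} and \eqref{L4b},
\[
\int|u|^3|\na W|\le\frac{5V}R\int\wt ZG+\frac C{RV}\int W|u|^4
\le5K^{-1/2}\mu\lambda\int\wt ZG+\frac CK\,\Lambda.
\]
The term with $\Delta W$ in \eqref{energy} is at most $CR^{-2}E\le CK^{-1}\Lambda$, by \eqref{loss}. Using \eqref{mono} and \eqref{pflux}, we arrive at
\begin{equation}\label{Eineq}
E'+\lambda A+2\nu_0D\le6\lambda S+5K^{-1/2}\mu\lambda\int\wt ZG+\frac CK\,\Lambda.
\end{equation}

The integral on the right will be absorbed by the derivative of
\[
Y=\int Z\,\big(G+|b|^2\big),\qquad 0\le Y\le E.
\]
Since $V'=\lambda V$, the equations \eqref{MHD}, the convexity of $G$ and the last bound in \eqref{G1} give the pointwise inequality
\begin{align*}
\pp_t\big(G+|b|^2\big)\le{}&\lambda V\pp_VG+\Delta\big(\nu G+\eta|b|^2\big)+V\big(|\na p|+|b|\,|\na b|\big)\\
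&-\na\cdot\big((G+|b|^2+2p)u-2(u\cdot b)b\big).
\end{align*}
We multiply by $Z$ and integrate, using $\pp_tZ=\lambda(Z-\wt Z)$ and \eqref{G2}. Each divergence is integrated by parts only once, so it is enough that $Z$ is Lipschitz. We obtain
\[
Y'+\lambda\int\wt ZG\le I_1+I_2+I_3+I_4,
\]
where
\begin{align*}
I_1&=\frac\lambda{V^2}\int Z|u|^4+\lambda\int Z|b|^2,&
I_2&=C\int|\na Z|\,|U|\,|\na U|,\\
I_3&=\int|\na Z|\,\big(G+3|b|^2+2|p|\big)|u|,&
I_4&=V\int Z\big(|\na p|+|b|\,|\na b|\big).
\end{align*}
By \eqref{L4b} and \eqref{param},
\[
\mu I_1\le C\,\frac{\mu\lambda M}{V^2}\,\Lambda+\mu\lambda A\le CK^{-1/2}\Lambda.
\]
By \eqref{w2} and \eqref{loss},
\[
\mu I_2\le C\mu R^{-1}(ED)^{1/2}\le CK^{-1/2}\Lambda.
\]
By \eqref{w2}, \eqref{G2}, \eqref{pflux} and \eqref{L4b},
\[
\mu I_3\le I_3\le\frac C{RV}\int W|u|^4+\frac CK\,\Lambda\le\frac CK\,\Lambda.
\]
The last term is the one that dictates the power $M^{2/3}$. By \eqref{gradp}, the bound $\int Z|b||\na b|\le(AD)^{1/2}$ and \eqref{param},
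\[
\mu I_4\le C\mu V\Big(\frac\kappa RA+\frac R\kappa D\Big)=C\,\frac{\mu VR}\kappa\,\Lambda=CK^{-1/2}\Lambda.
\]
Add these estimates to \eqref{Eineq}. For $K\ge25$, the function $F=E+\mu Y$ satisfies
\[
F'+\lambda A+2\nu_0D\le6\lambda S+CK^{-1/2}\Lambda.
\]
Fix $K$ so large that this implies $F'+c\Lambda\le6\lambda S$. Since $E\le F\le2E$, \eqref{loss} gives $\Lambda\ge c\kappa^{-1}\lambda F$. Hence, for a suitable $c_0$,
\[
F'+\delta\lambda F\le6\lambda S.
\]
As $\exp\big(-\delta\int_t^{t_1}\lambda\big)=(r/R(t))^\delta$, integration gives \eqref{key}.
\end{proof}

\subsection{Bounds for $N$, $\|\na u\|_2$ and $\|\na b\|_2$}
The next proposition does not use the particular form of $S$, and it will be applied again in Sections 3 and 4.

\begin{proposition}\label{close}
Suppose that for each $M\ge1$ there are $\kappa\ge1$ and $\delta>0$ such that \eqref{key} holds for all $x_0$ and $r$ whenever $N\le M$ on $[t_0,t_1]\subset(0,T)$. Suppose also that, for all $x_0$, $R$ and $t$,
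\begin{equation}\label{Shyp}
S(x_0,R,t)\le\sum_{i=1}^2g_i(t)R^{2/\beta_i},\qquad0\le g_i\in L^{\beta_i}(0,T),\quad1\le\beta_i<\infty.
\end{equation}
Assume one of the following:
\begin{enumerate}
\item[(a)] $\kappa^{2/\beta_i}\delta^{1/\beta_i-1}\le C_0M$ for $i=1,2$, with $C_0$ independent of $M$;
\item[(b)] $N$ is bounded on some interval $[t_0,T)$.
\end{enumerate}
Then $\|\na u\|_2$ and $\|\na b\|_2$ are bounded on $[0,T)$, and the solution continues beyond $T$.
\end{proposition}

\begin{proof}
Along \eqref{radius} we have
\[
\lambda R^{2/\beta_i}=\kappa^{2/\beta_i}\lambda^{1-1/\beta_i},\qquad r\le R,\qquad
\int_{t_0}^{t_1}(r/R)^\delta\lambda\,dt\le\delta^{-1}.
\]
So, whenever $N\le M$ on $[t_0,t_1]$, H\"older's inequality and \eqref{key} give
\begin{equation}\label{key2}
E(x_0,r,t_1)\le2\Big(\frac r{R(t_0)}\Big)^\delta N(t_0)
+12\sum_{i=1}^2\kappa^{2/\beta_i}\delta^{1/\beta_i-1}\|g_i\|_{L^{\beta_i}(t_0,T)}.
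\end{equation}

We first show that (a) implies (b). Choose $t_0\in(0,T)$ with
\[
12C_0\sum_{i=1}^2\|g_i\|_{L^{\beta_i}(t_0,T)}\le\frac14,
\]
and then put $M=8N(t_0)+1$. If $N\le M$ on $[t_0,t_1]$, then \eqref{key2} yields $N(t_1)\le M/2$. Since $N$ is continuous, $N\le M$ on $[t_0,T)$.

Now assume (b), and fix $M\ge1$ with $N\le M$ on $[t_0,T)$. This fixes $\kappa$ and $\delta$. Given $\epsilon>0$, move $t_0$ so close to $T$ that the last term of \eqref{key2} is at most $\epsilon/2$. For $t_1\ge t_*=(t_0+T)/2$ we have $R(t_0)\ge(T-t_0)^{1/2}$. Hence there is $r_0>0$ such that
\[
E(x_0,r,t)\le\epsilon\qquad\text{for all }x_0\in\R^3,\quad r\le r_0,\quad t_*\le t<T.
\]
Testing \eqref{MHD} with $-\Delta U$ and applying \eqref{L3}, we find on $[t_*,T)$
\[
\frac d{dt}\|\na U\|_2^2+2\nu_0\|\Delta U\|_2^2\le C\|\na U\|_3^3
\le C\epsilon^{1/2}\big(\|\Delta U\|_2^2+r_0^{-2}\|\na U\|_2^2\big).
\]
Take $\epsilon$ with $C\epsilon^{1/2}\le2\nu_0$. Gronwall's inequality then bounds $\|\na U\|_2$, and $\|U\|_2$ is bounded by the energy identity.
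\end{proof}

\begin{proof}[Proof of Theorem \ref{thmP}]
Let $g=\|P_-\|_\alpha$, and let $\alpha'$ be the exponent conjugate to $\alpha$. Then
\begin{equation}\label{Sg}
S\le\|\psi\|_{\alpha'}\,g=CgR^{2-3/\alpha}=CgR^{2/\beta},
\end{equation}
so \eqref{Shyp} holds with $\beta_1=\beta_2=\beta$. In case (i) we have $\beta\ge2$, and the parameters of Proposition \ref{shrink} satisfy
\begin{equation}\label{count}
\kappa^{2/\beta}\delta^{1/\beta-1}=C\kappa^{1+1/\beta}\le C\kappa^{3/2}=CK^{3/2}M.
\end{equation}
Thus Proposition \ref{close}(a) applies.

In case (ii) we verify condition (b), using a different radius. Let $T-t_0<1/e$, and suppose that $N\le M$ on $[t_0,t_1]$ with $M\ge1$. By \eqref{w2} and \eqref{L4}, the right side of \eqref{energy} is at most
\[
CR^{-2}E+CR^{-1}\big(M(D+R^{-2}E)\big)^{1/2}E^{1/2}\le2\nu_0D+CM^2R^{-2}.
\]
Together with \eqref{mono} and \eqref{Sg}, this gives, for any decreasing radius,
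\[
E'\le C\lambda gR^{2/\beta}+CM^2R^{-2}.
\]
Put
\[
s=t_1-t,\qquad\ell(s)=\Big(\log\frac1s\Big)^{\gamma/\beta},\qquad R^2=r^2+M\int_0^s\ell(\tau)\,d\tau.
\]
Then $R^2\ge Ms\ell$ and $\lambda=M\ell/(2R^2)$. Since $\beta\ge1$, Young's inequality yields
\[
E'\le CM^{1/\beta}g\ell\,(s\ell)^{1/\beta-1}+\frac{CM}{s\ell}\le CM\Big(g^\beta\ell^\beta+\frac1{s\ell}\Big).
\]
Separating the cases $g^\beta\ge s^{-1/2}$ and $g^\beta<s^{-1/2}$, we see that
\[
g^\beta\ell^\beta\le Cg^\beta\log^\gamma(e+g)+s^{-1/2}\ell^\beta.
\]
Integrate in time and take the supremum over $x_0$ and $r$. This gives
\[
N(t_1)\le N(t_0)+CM\bigg(\int_{t_0}^Tg^\beta\log^\gamma(e+g)\,dt
+\int_0^{T-t_0}\Big(\frac1{s\ell}+\frac{\ell^\beta}{s^{1/2}}\Big)ds\bigg).
\]
Because $\gamma>\beta$, both integrals tend to zero as $t_0\to T$. Fix $t_0$, independently of $M$, so that the last term is at most $M/4$, and take $M=4N(t_0)+1$. By continuity $N\le M$ on $[t_0,T)$. Propositions \ref{shrink} and \ref{close}(b) complete the proof.
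\end{proof}

\section{Criterion in terms of $H_+$}

For the function $H$ of \eqref{PH} every exponent $\alpha>\frac32$ is admissible, including the endpoint $L^1_tL^\infty_x$.

\begin{theorem}\label{thmH}
Let $(u,b)$ be a strong solution of \eqref{MHD} on $[0,T)$, $T<\infty$, with divergence free data in $H^1$. Suppose that
\[
\int_0^T\|H_+(t)\|_\alpha^\beta\,dt<\infty\quad\text{with}\quad\frac32<\alpha\le\infty\quad\text{and}\quad\frac3\alpha+\frac2\beta=2.
\]
Then $(u,b)$ continues as a strong solution beyond $T$.
\end{theorem}

In this case the identity \eqref{virial} controls the radial velocity, and with it the energy flux. No correction to $E$ is needed, and a narrower paraboloid can be used. In this section $S=\int\psi H_+$.

\begin{proposition}\label{shrinkH}
There is $K\ge1$, depending only on $\nu$ and $\eta$, with the following property. If $M\ge1$ and $N\le M$ on $[t_0,t_1]\subset(0,T)$, then \eqref{key} holds for all $x_0$ and $r$, with $R$ given by \eqref{radius} and
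\[
\kappa=KM^{1/2},\qquad\delta=\nu_0\kappa^{-2}.
\]
\end{proposition}

\begin{proof}
Define
\begin{align*}
m&=2,&q&=2|u^\parallel|^2&&\text{if }b\equiv0,\\
m&=1,&q&=\tfrac13|u|^2+|u^\parallel|^2+|b^\perp|^2&&\text{otherwise.}
\end{align*}
For $\chi=W$ or $\chi=\psi$, let $I(\chi)=\int(\wt\chi-\chi)|U|^2$. Subtract $m$ times \eqref{virial} from $I(\chi)$ and express $p$ through $H$. In both cases the result is
\[
I(\chi)=\int\Big(\wt\chi\,q-m(3\chi-\wt\chi)H\Big).
\]
We now put
\[
A=\int\big(\wt Wq+3m\psi|H|\big),\qquad\Lambda=\lambda A+D+R^{-2}E.
\]
By \eqref{w1} and \eqref{w2},
\begin{equation}\label{monoH}
R\,\pp_RE=I(W)\ge A-12S,\qquad|I(W)|\le A,\qquad|I(\psi)|\le2A.
\end{equation}
The formula for $\Delta W$ in \eqref{w1} then gives
\begin{equation}\label{damp}
R^2\int|U|^2\Delta W=-4E+2I(W)+3I(\psi)\le-4E+8A.
\end{equation}

We claim that
\begin{equation}\label{visc}
\int\big(\nu|u|^2+\eta|b|^2\big)\Delta W\le-4\nu_0R^{-2}E+\frac CK\,\Lambda,
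\end{equation}
with $C$ independent of $K$ and $M$. If $b\equiv0$, this follows from \eqref{damp} and $R^{-2}A=\kappa^{-2}\lambda A$. Otherwise write
\[
\nu|u|^2+\eta|b|^2=\eta|U|^2+(\nu-\eta)|u|^2
\]
and apply \eqref{damp} to the first part. In this case $\int\wt W|u|^2\le3A$, so \eqref{w2} gives
\[
3\int\psi|u|^2=\int\wt\psi\,|u|^2-2\int\psi\,u\cdot(x\cdot\na u)\le CA+CR(AD)^{1/2}.
\]
The second part thus contributes at most $CR^{-2}\int\psi|u|^2\le C\kappa^{-1}\Lambda$, and \eqref{visc} is proved.

Next we estimate the flux. If $b\equiv0$ it contains the factor $u^\parallel$, because $\na W$ is radial. Otherwise each of its terms contains a factor $u$. In both cases \eqref{w2} gives
\[
\big|\big((|U|^2+2p)u-2(u\cdot b)b\big)\cdot\na W\big|\le\frac CR\,\psi^{1/2}\big(|U|^2+|p|\big)\,(\wt Wq)^{1/2}.
\]
By \eqref{L4}, the integral of this expression is at most
\[
\frac CR\,(M\Lambda A)^{1/2}=\frac CK\,(\Lambda\,\lambda A)^{1/2}\le\frac CK\,\Lambda.
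\]
Inserting this bound, \eqref{monoH} and \eqref{visc} in \eqref{energy}, we obtain
\[
E'+\lambda A+2\nu_0D+4\nu_0R^{-2}E\le12\lambda S+\frac CK\,\Lambda.
\]
For large $K$ this implies $E'+\delta\lambda E\le12\lambda S$, since $\delta\lambda=\nu_0R^{-2}$. Integration gives \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmH}]
As in \eqref{Sg}, $S\le C\|H_+\|_\alpha R^{2/\beta}$. For every $\beta\ge1$, the parameters of Proposition \ref{shrinkH} satisfy
\begin{equation}\label{countH}
\kappa^{2/\beta}\delta^{1/\beta-1}=\nu_0^{1/\beta-1}\kappa^2=\nu_0^{1/\beta-1}K^2M.
\end{equation}
Hence Proposition \ref{close}(a) applies.
\end{proof}

\section{Criteria in terms of $P_z$ and $H_z$}

In Theorem \ref{thmP}(i) and Theorem \ref{thmH}, the hypothesis was used only through the averaged bound \eqref{Shyp}. This bound also follows from information on one sign of the derivative in the direction $z=x_3$.

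\begin{theorem}\label{thmz}
Let $(u,b)$ be a strong solution of \eqref{MHD} on $[0,T)$, $T<\infty$, with divergence free data in $H^1$. Let either $Q=-P$ and $1<\alpha\le2$, or $Q=H$ and $1<\alpha\le\infty$. Suppose that one of the functions $(Q_z)_+$, $(Q_z)_-$ belongs to $L^\beta(0,T;L^\alpha)$ with
\[
\frac3\alpha+\frac2\beta=2+\frac1\alpha.
\]
Then $(u,b)$ continues as a strong solution beyond $T$.
\end{theorem}

Unlike \eqref{c1} and \eqref{c2}, this condition is not scaling invariant.

\begin{proof}
The relation between the exponents means that $\frac1\alpha+\frac1\beta=1$. After a reflection in $z$, we may assume that the hypothesis concerns $(Q_z)_+$. Take $0\le\varphi\in C_c^\infty(0,1)$ with integral one, and let $\overline Q(x)=\int\varphi(s)Q(x-se_3)\,ds$. Then
\[
Q_+(x)\le|\overline Q(x)|+\int_0^1(Q_z)_+(x-se_3)\,ds.
\]
On each horizontal plane, the $L^\alpha(\R^2)$-norm of the last term is at most $\|(Q_z)_+\|_\alpha$.

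The function $Q$ is a sum of bounded Fourier multipliers applied to products of two components of $U$. Plancherel's theorem in $(x_1,x_2)$ and Ladyzhenskaya's inequality in the plane therefore give
\begin{align*}
\sup_z\|\overline Q(\cdot,z)\|_{L^2(\R^2)}
&\le C\|\widehat\varphi\|_{L^1(\R)}\,\sup_{\xi_3}\|\widehat Q(\cdot,\xi_3)\|_{L^2(\R^2)}\\
&\le C\int_\R\|U(\cdot,z)\|_{L^4(\R^2)}^2\,dz\le C\|U\|_2\|\na U\|_2.
\end{align*}
Since $\int_\R\|\psi(\cdot,z)\|_{L^a(\R^2)}\,dz=CR^{2/a}$ for $a\ge1$, we conclude that
\[
\int\psi(x-x_0)\,Q_+\,dx\le C\|U\|_2\|\na U\|_2\,R+C\|(Q_z)_+\|_\alpha R^{2/\beta}.
\]
By the energy identity, this is \eqref{Shyp} with $\beta_1=2$ and $\beta_2=\beta$. If $Q=-P$, then $\beta\ge2$, and we use Proposition \ref{shrink} and \eqref{count}. If $Q=H$, we use Proposition \ref{shrinkH} and \eqref{countH}. In both cases Proposition \ref{close}(a) applies.
\end{proof}

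\appendix
\section{}

Here we prove \eqref{L4}, \eqref{gradp} and \eqref{L3}. The time $t\in(0,T)$ is fixed. Let $B_k$ be the ball of radius $2^kR$ about the origin. For $m=3,4,5$,
\begin{equation}\label{dyadic}
c\Big(\frac R\rho\Big)^m\le\sum_{k\ge0}2^{-mk}\mathbf 1_{B_k}\le\sum_{k\ge0}2^{-mk}\mathbf 1_{B_{k+1}}\le C\Big(\frac R\rho\Big)^m.
\end{equation}
The definition of $E$ gives
\begin{equation}\label{morrey}
\int_{|x-y|<r}|U|^2\,dx\le3r\,E(y,r,t).
\end{equation}
Let $\phi_r$ be a standard mollifier supported in $\{|x|<r\}$, and let $\mathcal M$ be the Hardy--Littlewood maximal operator. Following the method of Hedberg \cite{He}, we will optimize over $r$ in the classical bound
\begin{equation}\label{hed}
|f(x)|\le Cr\,\mathcal M(\na f)(x)+|\phi_r*f(x)|.
\end{equation}

\begin{lemma}
Inequality \eqref{L4} holds.
\end{lemma}

\begin{proof}
Let $0\le\zeta_k\le1$ be a cutoff equal to one on $B_k$ and supported in $B_{k+1}$, with $|\na\zeta_k|\le CR^{-1}$. For $f=\zeta_kU$, \eqref{morrey} gives $|\phi_r*f|\le CN^{1/2}r^{-1}$. Optimizing in \eqref{hed}, we get $|f|^2\le CN^{1/2}\mathcal M(\na f)$. As $\mathcal M$ is bounded on $L^2$,
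\[
\int_{B_k}|U|^4\le CN\int_{B_{k+1}}\big(|\na U|^2+R^{-2}|U|^2\big).
\]
Multiply by $R^{-1}2^{-3k}$ and sum over $k$. By \eqref{dyadic}, this bounds the first term of \eqref{L4}.

Next write $p=p_k+q_k$, where
\[
p_k=(-\Delta)^{-1}\pp_i\pp_j\big((u_iu_j-b_ib_j)\mathbf 1_{B_{k+1}}\big).
\]
Then $\|p_k\|_2^2\le C\int_{B_{k+1}}|U|^4$, while on $B_k$
\[
|q_k|\le C\int_{\R^3\setminus B_{k+1}}\frac{|U(y)|^2}{|y|^3}\,dy\le CR^{-2}E.
\]
Consequently,
\begin{align*}
\int_{B_k}|p|\,|U|^2&\le C\int_{B_{k+1}}|U|^4+CR^{-2}E\int_{B_k}|U|^2,\\
\int_{B_k}p^2&\le C\int_{B_{k+1}}|U|^4+C\,2^{3k}R^{-1}E^2.
\end{align*}
Multiply the first line by $R^{-1}2^{-3k}$ and the second by $R^{-1}2^{-5k}$, and sum over $k$. We find
\[
\int W|p|\,|U|^2+\int\psi\,p^2\le C\int W|U|^4+CR^{-2}E^2.
\]
Since $E\le N$, the lemma follows.
\end{proof}

\begin{lemma}
Inequality \eqref{gradp} holds.
\end{lemma}

\begin{proof}
Let $\zeta$ be smooth, supported in the unit ball and equal to one near the origin. For $l>0$ put $\Gamma(x)=\zeta(x/l)/(4\pi|x|)$. Then $-\Delta\Gamma=\delta_0-h$, where $\delta_0$ is the Dirac mass and $h$ is smooth and supported in $\{|x|\le l\}$. By scaling, $\|\na\Gamma\|_1=Cl$ and $\|\na h\|_1=Cl^{-1}$. Since $p=h*p-\Gamma*\Delta p$, the choice $l=2^kR/\kappa\le2^kR$ gives
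\[
\int_{B_k}|\na p|\le C\int_{B_{k+1}}\Big(\frac{\kappa}{2^kR}\,|p|+\frac{2^kR}{\kappa}\,|\Delta p|\Big).
\]
Moreover,
\[
|\Delta p|=|\pp_iu_j\,\pp_ju_i-\pp_ib_j\,\pp_jb_i|\le|\na U|^2.
\]
Multiply the integral inequality by $R^{-1}2^{-4k}$, sum over $k$, and use \eqref{dyadic} with $m=4,5,3$.
\end{proof}

\begin{lemma}
If $E(x_0,R,t)\le\epsilon$ for all $x_0\in\R^3$ and $R\le r_0$, then \eqref{L3} holds.
\end{lemma}

\begin{proof}
Apply \eqref{hed} to $\na U$, and estimate $\phi_r*\na U=\na\phi_r*U$ by \eqref{morrey}. For $r\le r_0$ this gives
\[
|\na U(x)|\le C_1r\,\mathcal M(\na^2U)(x)+C_1\epsilon^{1/2}r^{-2},
\]
with an absolute constant $C_1$. At a point where $|\na U|\ge2C_1\epsilon^{1/2}r_0^{-2}$, choose $r\le r_0$ so that the last term equals $\frac12|\na U|$. Then
\[
|\na U|^3\le8C_1^3\epsilon^{1/2}\big(\mathcal M(\na^2U)\big)^2.
\]
At all other points, $|\na U|^3\le2C_1\epsilon^{1/2}r_0^{-2}|\na U|^2$. Integrating, and using $\|\mathcal M(\na^2U)\|_2\le C\|\Delta U\|_2$, we obtain \eqref{L3}.
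\end{proof}

\end{document}
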